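# Baryon loops and the location of the critical end point in strongly coupled lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The influence of baryons on the critical end point of QCD has been estimated with truncated Dyson-Schwinger equations and found to be small. That estimate depends on the truncation and on assumed in-medium properties of the baryons. We study the same question without truncation in $SU(N)$ lattice gauge theory, $N\ge3$, with dynamical staggered quarks of large mass $m$, at small inverse coupling $\beta$ and real chemical potential. We determine the location of the end point exactly as $m\to\infty$. We prove that this location is unchanged when the spatial baryon hopping is removed, reversed in sign, or multiplied by any factor $\lambda=o(m^{N-2})$. Away from its end, the first-order line moves by at most $O(|\lambda|m^{-N})$. The results do not extend to physical quark masses.

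## I. Introduction

Whether the chiral crossover of QCD turns into a first-order transition at large baryon density is a central question for heavy-ion physics. Functional methods place a critical end point (CEP) at $T=105\dots115$ MeV and $\mu_B=600\dots650$ MeV [1]. Their error budget relies in part on the smallness of baryon and diquark fluctuations. This is not automatic: in two-color QCD such fluctuations remove the CEP [2].

For three colors the question was examined by Eichmann, Fischer and Welzbacher [3], who added diquark and baryon loops to the quark Dyson-Schwinger equation. With vacuum masses and wave functions the CEP moved by less than 5 MeV. A parametrized dependence on chemical potential, which changed the baryon loop by more than 50%, moved it by $5\dots10\%$. The truncation error of these numbers is unknown, and the medium dependence of the baryons was not calculated.

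Lattice QCD at strong coupling offers a setting in which baryons arise from the quarks without further input [4]. Its phase diagram has been studied in mean-field theory [5], also with baryon hopping [6], and by simulations of the dual representation [7,8]. A recent tensor-network calculation follows the first-order line to heavy quarks and finds that the jumps of the density and of the chiral condensate vanish together [9]. Chiral restoration at large chemical potential has been proved [10]. To our knowledge, the published literature contains no determination of the location of the CEP with controlled errors, and no bound on its displacement by baryons.

In this work we obtain both for heavy quarks. In lattice units, the first-order line ends asymptotically at

$$
T_*=\frac{N\,\Xi(\beta)}{16K_c\,m^2},\qquad \mu_*=\ln(2m)+\frac1{m^2},\qquad \Xi(\beta)=1+2\sum_{k\ge1}(-1)^kw_k(\beta).\tag{1}
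$$

Here $\mu$ is the quark chemical potential, $K_c\approx0.22165$ is the critical coupling of the simple cubic Ising model [11], and $w_k$ is the normalized $1\times k$ Wilson loop of the pure gauge theory. The result holds over a range of baryon-loop strengths that grows without bound with $m$. All medium modifications of the baryons are included.

Treating hopping terms as perturbations of a classical lattice gas is a standard technique at low temperature [12]. To locate an end point, however, one needs control arbitrarily close to the critical temperature on both sides. For this we combine contour methods with the dynamical coarse graining of Refs. [13–16].

The plan of the paper is as follows. In Sec. II we define the theory and reduce it to a three-dimensional spin system. In Sec. III we locate the CEP and bound the baryon effects. Sec. IV summarizes. The two propositions used along the way are proved in the appendices.

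## II. Lattice QCD at strong coupling

### A. Action and baryon loops

We use one staggered field on an $N_s^3\times N_\tau$ lattice with even extents and $T=1/N_\tau$. Quarks are antiperiodic in time. Put $\kappa=1/(2m)$ and $y=\kappa e^\mu$. After rescaling the quark fields, which removes a factor $m^N$ per site, the partition function reads

$$
Z=\int dU\,d\bar\chi\,d\chi\;e^{\frac\beta N\sum_p\mathrm{Re\,tr}\,U_p+\sum_s\bar\chi_s\chi_s}\prod_sF_s^+F_s^-\prod_\ell F_\ell ,\tag{2}
$$

$$
F_s^+=e^{y\bar\chi_sU\chi_{s+\hat0}},\qquad F_s^-=e^{-\kappa^2y^{-1}\bar\chi_{s+\hat0}U^\dagger\chi_s},\qquad F_\ell=e^{\pm\kappa\eta_\ell\bar\chi_sU_\ell\chi_{s'}} .
$$

The last product runs over directed spatial links $\ell=(s,s')$, with the sign given by the direction. The staggered phases are $\eta_j(s)=(-1)^{s_0+\dots+s_{j-1}}$.

Each $F_\ell$ is a polynomial of degree $N$ in its exponent. Since $\det U_\ell=1$, the top term is $\pm\kappa^N\bar B_sB_{s'}$ with $B=\chi^1\cdots\chi^N$. This term moves a baryon and generates the spatial baryon loops. We multiply it by a real factor $\lambda$, which plays the role of the factor multiplying the baryon loop in Ref. [3]. The physical theory has $\lambda=1$, while $\lambda=0$ switches the term off. Baryons that wind around the time direction are always kept.

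We write $p=\lim N_s^{-3}\ln Z$. The baryon density is $n_B=(NN_\tau)^{-1}\partial p/\partial\mu$.

### B. Static baryons and their interaction

A *column* is the set of sites with a given spatial position $x$. At $\kappa=\beta=0$ and fixed $y$, a column is either empty ($n_x=0$, weight 1) or occupied by a baryon ($n_x=1$, weight $y^{NN_\tau}$).

The quark propagators on these two backgrounds are the inverses of the temporal quark matrix, expanded in $y$ and in $1/y$ respectively:

$$
G_0(t,t')=(-y)^{t'-t}U(t,t')\,\mathbf 1_{t'\ge t},\qquad G_1(t,t')=-(-y)^{t'-t}U(t,t')\,\mathbf 1_{t'<t}.
$$

Here $U(t,t')$ is the temporal parallel transporter. The corresponding determinants do not depend on the gauge field.

At order $\kappa^2$, a pair of hops between adjacent columns $x,x'$ contributes

$$
\kappa^2\sum_{t,t'}(-1)^{t-t'}\big\langle\mathrm{tr}\,[G_{n_x}(t',t)\,U_t\,G_{n_{x'}}(t,t')\,U_{t'}^\dagger]\big\rangle
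$$

to the logarithm of the weight. The average is taken in the pure gauge theory. Per unit time this gives $N\kappa^2$ for two empty columns, zero for two occupied ones, and $-N\kappa^2\sum_{k\ge1}(-1)^kw_k$ otherwise. A backward temporal hop adds $N\kappa^2(1-n_x)$ per unit time. A similar sum over Wilson loops occurs for Wilson quarks [17].

In terms of $\sigma_x=2n_x-1$, these terms and the static weight form an Ising model with coupling and field

$$
K=\tfrac14NN_\tau\kappa^2\,\Xi=K_c\,\frac{T_*}T,\qquad h=\tfrac12NN_\tau(\ln y-4\kappa^2)=\tfrac12NN_\tau(\mu-\mu_*).\tag{3}
$$

Throughout we work in the window $1/10\le K\le1$, $|h|\le1$, which contains $(K_c,0)$ in its interior. For small $\beta$ we have $\Xi=1+O(\beta)$, so $N_\tau$ is of order $m^2$ in this window.

### C. Effective theory including baryon loops

All remaining contributions are controlled by

$$
\varepsilon=\kappa+|\lambda|\,\kappa^{N-2}.\tag{4}
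$$

We consider translation-invariant interactions $V=(V_X)$, where $X\subset\mathbb Z^3$ is finite and connected and $V_X$ depends on the spins in $X$. Their norm is $\|V\|=\sum_{X\ni0}e^{|X|}\max_\sigma|V_X|$.

**Proposition 1.** There are $\beta_0,\varepsilon_0,C>0$, depending only on $N\ge3$, such that for $0\le\beta\le\beta_0$, $\varepsilon\le\varepsilon_0$ and $(K,h)$ in the window,

$$
p=c+h+\hat p .
$$

Here $c$ is independent of $\mu$ and $\lambda$, and $\hat p$ is the pressure of the spin system with weight

$$
\exp\Big[K\sum_{\langle xx'\rangle}\sigma_x\sigma_{x'}+h\sum_x\sigma_x+\sum_XV_X(\sigma)\Big],\qquad\|V\|\le C\varepsilon .\tag{5}
$$

The interaction $V$ is real for real parameters. It is analytic, with the same bound, for complex $|h|\le2$, for complex $\lambda$ with $\varepsilon\le\varepsilon_0$, and under complex changes of $\ln m$ of order $1/N_\tau$.

The proof is given in App. A. In particular, the effective theory has no sign problem, and $n_B=\frac12(1+\partial_h\hat p)$.

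The interaction $V$ is neither ferromagnetic nor symmetric under $\sigma\to-\sigma$, so we need a stability statement. Let $\mathcal M(K)$ be the spontaneous magnetization of the Ising model. It is continuous and vanishes exactly for $K\le K_c$ [18]. Let $\Gamma=\{K\ge K_c,\ h=0\}$.

**Proposition 2.** Let $V$ in Eq. (5) be any interaction that is analytic for $|h|\le2$ and real for real $h$.

(a) For each $(K_0,h_0)\notin\Gamma$ in the window there is $r>0$ such that $\hat p$ is analytic in $h$ whenever $|K-K_0|$, $|h-h_0|$ and $\sup_h\|V\|$ are below $r$.

(b) For each $K_0>K_c$ and $\delta>0$ there are $r,h_1>0$ with the following property. If $|K-K_0|$ and $\sup_h\|V\|$ are below $r$, then $\hat p=\max(p_+,p_-)$ on $[-h_1,h_1]$. The functions $p_\pm$ are continuously differentiable, satisfy $|\partial_hp_\pm\mp\mathcal M(K_0)|\le\delta$, and cross exactly once.

If $V$ depends on a further parameter in the same way, then $p_\pm$ are differentiable in that parameter too, with derivative at most $\delta$ in modulus.

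The proof is given in App. B.

## III. Results

### A. Finite temperature and chemical potential

**Theorem.** Let $N\ge3$, $0\le\beta\le\beta_0$ and $\delta>0$. There are $\varepsilon_\delta,C_\delta>0$ such that for $\varepsilon\le\varepsilon_\delta$ the following holds in the window.

1. The pressure is analytic in $\mu$ wherever $(K,h)$ has distance at least $\delta$ from $\Gamma$.
2. For $K\ge K_c+\delta$, the density $n_B$ has exactly one discontinuity, at $\mu=\mu_t$. Its height is within $\delta$ of $\mathcal M(K)$. At the same point the chiral condensate drops by an amount within $\delta N/m$ of $\mathcal M(K)N/m$.
3. For $K\le K_c+\delta$, no discontinuity of $n_B$ exceeds $\mathcal M(K_c+\delta)+\delta$.
4. For $K\ge K_c+\delta$,

$$
|\mu_t-\mu_*|\le C_\delta\,\varepsilon\,m^{-2},\qquad|\mu_t(\lambda)-\mu_t(0)|\le C_\delta\,|\lambda|\,m^{-N}.\tag{6}
$$

*Proof.* The points of the window at distance at least $\delta$ from $\Gamma$ form a compact set. Finitely many neighborhoods from Proposition 2(a) cover it, and Proposition 1 then gives item 1.

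For item 2, cover $[K_c+\delta,1]$ by finitely many intervals from Proposition 2(b). Choose the accuracy there, and the variation of $\mathcal M$ on each interval, small compared with both $\delta$ and $\mathcal M(K_c+\delta)$. Apply item 1 with the smallest $h_1$ in place of $\delta$ to exclude further jumps. The height of the jump is $\frac12\partial_h(p_+-p_-)$.

The condensate is $N/m+N_\tau^{-1}\partial p/\partial m$ at fixed $\mu$. Take $N_\tau\ln m$ as the further parameter in Proposition 2(b). Varying it by $O(1)$ changes $K$ by $O(\kappa^2)$, which we include in $V$. Since $\partial h/\partial m=-(NN_\tau/2m)(1-2/m^2)$, the stated drop follows.

For item 3, the second $h$-derivative of the finite-volume pressure is a variance plus a term bounded by $C\varepsilon$. Hence $\hat p+C\varepsilon h^2$ is convex. Also $|\hat p-P|\le C\varepsilon$, where $P$ is the Ising pressure. For $0<a<1/2$, a jump of $\partial_h\hat p$ is therefore at most

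$$
\frac{P(h+a)+P(h-a)-2P(h)}a+\frac{C\varepsilon}a .
$$

As $a\downarrow0$, the first term decreases to a limit that is at most $2\mathcal M(K_c+\delta)$. By compactness, one value of $a$ makes it smaller than $2\mathcal M(K_c+\delta)+\delta$ for all $K$ and $h$ in question. Now take $\varepsilon$ small.

For item 4, note that on $[-h_1,h_1]$ the function $\hat p$ has its minimum at the transition, with slopes of modulus at least $\mathcal M/2$ on both sides. The minima of two such functions that differ by at most $\Delta$ are at most $4\Delta/\mathcal M$ apart. Comparison with $V=0$ gives $\Delta\le C\varepsilon$. Comparison with $\lambda=0$ gives $\Delta\le C|\lambda|\kappa^{N-2}$, by the Schwarz lemma on the disc $|\lambda|\kappa^{N-2}\le\varepsilon_0/2$. Eq. (3) converts these bounds into Eq. (6). ∎

We define the end point $(T_E,\mu_E)$ as a discontinuity of $n_B$ with the highest temperature in the window. The allowed values of $K$ are spaced by $O(m^{-2})$. Items 1 and 2 therefore give

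$$
\frac{T_E}{T_*}\to1,\qquad m^2(\mu_E-\mu_*)\to0\qquad(\varepsilon\to0).\tag{7}
$$

By item 3 and the continuity of $\mathcal M$, the jump at the end point tends to zero in the same limit.

### B. Baryon effects

For $SU(3)$, the condition $\varepsilon\to0$ means $m\to\infty$ with $\lambda=o(m)$. Comparing any such $\lambda$ with $\lambda=0$, we obtain rigorous counterparts of the three observations in Ref. [3]:

- the first-order line and its end point survive;
- outside any fixed neighborhood of the end point, the two transition lines differ by $O(|\lambda|m^{-3})$;
- the relative shift of $T_E$ tends to zero, and the shift of $\mu_E$ is $o(m^{-2})$.

No interaction strength has to be readjusted. The bounds are uniform in $\lambda$, so they also confine the coexistence points when $\lambda$ is a function of $T$ and $\mu$.

Eq. (4) shows where the number of colors enters. The attraction responsible for the CEP is of order $\kappa^2$, whereas baryon hopping is of order $\kappa^N$. For $N=2$ the two are comparable and the theorem does not apply. This fits the large baryon effects found in two-color QCD [2].

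### C. Comparison with numerical results

For $SU(3)$ one has $w_1=\beta/18+O(\beta^2)$, and Eq. (1) becomes

$$
T_*\approx\frac{0.846}{m^2}\Big(1-\frac\beta9+O(\beta^2)\Big).
$$

A decrease with $\beta$ is also seen in simulations at lighter masses [7,8].

At $\beta=0$ and $N_\tau=8$, Eq. (1) gives a critical mass of $2.60$, compared with $2.075(23)$ in Ref. [9]. At $m=2$ it gives $\mu_*=1.636$, compared with $\mu_t=1.5685(5)$. These masses are too small for more than a rough check.

Replacing $K_c$ by its mean-field value $1/6$ would raise our critical mass by the factor $\sqrt{6K_c}=1.15$. The mean-field mass of about $2.4$ quoted in Ref. [9] exceeds the tensor-network value by a factor of $1.16$.

## IV. Summary and conclusions

We have located the end point of the finite-density transition in strongly coupled $SU(N)$ lattice gauge theory with heavy dynamical quarks. For $N\ge3$ it approaches the point (1), with or without spatial baryon loops. In this regime the smallness of baryon effects, previously an estimate within a truncation, is a theorem. It holds for changes of the loop strength far larger than those tested in Ref. [3].

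The result has clear limits. It concerns one staggered field at small $\beta$ and large $m$, and it does not improve the numerical location of the CEP at physical quark masses. We have not evaluated $\beta_0$ or $\varepsilon_\delta$, and we have no rate for the convergence of $T_E$. We confine the end of the first-order line to a shrinking neighborhood but do not resolve the critical behavior inside it. An extension to light quarks would require comparable control of the mesonic sector.

## Appendix A: Reduction to three dimensions

Constants in this appendix depend only on $N$. We use the Kotecký-Preiss theorem [19] in the following form. Suppose that polymers $\gamma$, with $|\gamma|$ sites each, must be disjoint and that their activities obey $\sum_{\gamma\ni s}|z(\gamma)|e^{(A+1)|\gamma|}\le a\le1$ for all $s$. Then the logarithm of the partition function is a sum of cluster weights $\Phi(\mathcal C)$, with $\sum_{\mathcal C\ni s}|\Phi(\mathcal C)|e^{A|\mathcal C|}\le a$.

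**Polymers.** Write each plaquette factor, each $F_s^-$ and each $F_\ell$ as one plus a remainder, and expand. Selected plaquettes and links that share a site are connected, and the components are the polymers.

Call a temporal link *free* if it belongs to no selected element. Its Haar integral leaves $1\pm y^N\bar BB$, and we label the two terms by $n=0,1$. At a site outside all polymers, the two adjacent labels must agree.

A *run* is a maximal vertical string of polymer sites joined by non-free links. A polymer is *neutral* if none of its runs winds around the time direction and each run has equal labels at its two ends. Otherwise it is *active*.

The Grassmann integral at a site requires equally many $\chi$ and $\bar\chi$. The spatial hops therefore carry a net number of $\pm N$ quarks into a run whose label changes, and zero into any other run.

Put $\theta=\kappa^2\varepsilon=\kappa^3+|\lambda|\kappa^N$. Since $N\ge3$, a polymer containing a spatial or backward hop is of one of two types:

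- *leading*, of order $\kappa^2$: one backward hop, or two opposite single-quark hops between the same two runs;
- *subleading*, of order $\theta$ or smaller. This includes every polymer that changes a label.

We bound Grassmann polynomials by the sum of the moduli of their coefficients, which is a submultiplicative norm. Each polymer site then costs a constant, each plaquette $C\beta$, and each hop at most $C\kappa$. The number of polymers through a site grows at most exponentially with their size.

Consequently, for any fixed $A$ and sufficiently small $\beta_0$ and $\varepsilon_0$, the sum of the weights through a site, multiplied by $e^{A|\gamma|}$, is

- $O(\beta+\kappa)$ for all polymers;
- $O(\kappa^2)$ for those with a hop;
- $O(\theta)$ for subleading or active ones.

For winding polymers the last bound uses $|\gamma|\ge N_\tau\ge c\kappa^{-2}$.

**Neutral polymers.** Fix the set $\mathcal T$ of active polymers and all labels, continued through the neutral runs. All factors are Grassmann even. A neutral polymer must supply the same Grassmann monomial as the stretches of columns it replaces. It therefore multiplies the weight by a number that depends only on its own labels.

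The sum over neutral polymers is thus $\exp\sum\Phi(\mathcal C)$, taken over clusters that avoid $\mathcal T$. Clusters with a hop sum to $O(\kappa^2)$ per site, and those beyond leading order sum to $O(\theta)$. This follows by rescaling the corresponding activities up to the convergence bound.

In a neutral polymer without hops, every temporal link carries $0$ or $N$ quarks, and these terms of $F^+$ do not depend on $U$. Clusters without hops are therefore independent of the labels and of $\mu$.

If $\mathcal T$ is empty, the labels are constant along each column. The clusters without hops contribute to $c$. The leading clusters sum to the $\kappa^2$ coefficient computed in Sec. II B, up to clusters with at least $N_\tau$ sites, which are exponentially small. Collect these corrections and the subleading clusters according to their spatial projection $X$. They define an interaction $V^{(1)}$ with $\|V^{(1)}\|\le CN_\tau\theta\le C\varepsilon$.

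**Active polymers.** Let $\mathcal A$ be the set of columns met by $\mathcal T$. Set $\sigma_x=2n_x-1$ outside $\mathcal A$, and $\sigma_x=-1$ on $\mathcal A$ by convention. Dividing the weight by the static weight of $\sigma$ leaves

$$
b(\mathcal T,n)\,\exp\sum_{X\cap\mathcal A\ne\emptyset}\Psi_X .
$$

Here $b$ is the weight of $\mathcal T$ and its columns without neutral polymers. It factorizes over groups of columns linked by $\mathcal T$. The baryon lines cost at most a constant per column, because $|N_\tau\ln y|\le C$.

The term $\Psi_X$ is the change in the weights of the clusters with projection $X$. Clusters without hops change only if they meet $\mathcal T$. With $|\mathcal T|$ the number of sites in $\mathcal T$, we find

$$
\sum_Xe^{A|X|}|\Psi_X|\le C\big(N_\tau\kappa^2|\mathcal A|+|\mathcal T|\big)\le C_1|\mathcal T| .
$$

Expand $e^{\Psi_X}=1+(e^{\Psi_X}-1)$. Merge overlapping selected sets $X$ and projections of active polymers into connected sets $Y$. For fixed $\sigma$ this gives a gas of disjoint sets with activities $\zeta(Y,\sigma|_Y)$.

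Using $1+u|e^{\Psi}-1|\le e^{u|\Psi|}$ for $u\ge1$, we obtain

$$
e^{A|Y|}|\zeta|\le\sum_{\emptyset\ne\mathcal T\text{ over }Y}\ \sum_ne^{(A+C_1)|\mathcal T|}\,|b(\mathcal T,n)|\le e^{CN_\tau\theta|Y|}-1\le C\varepsilon|Y|e^{|Y|}.
$$

The second step uses the bound on active polymers with a larger fixed exponent. That exponent also absorbs the sum over labels and the cost of the baryon lines.

Choose $A$ large enough to dominate the number of connected sets $Y$. A second cluster expansion then writes this gas as $\exp\sum_XV_X^{(2)}$, with $\|V^{(2)}\|\le C\varepsilon$.

Set $V=V^{(1)}+V^{(2)}$. All expansions converge uniformly in the stated complex domains, which gives analyticity. Reality follows from the substitution $U\to U^*$. Translation invariance holds because a spatial shift changes the staggered phases only by a sign redefinition of the quark fields. Sets that wrap around the spatial torus do not contribute as $N_s\to\infty$. This proves Proposition 1. ∎

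## Appendix B: Stability of the Ising phase diagram

### 1. Known results used

In case (a) the reference measure is the Ising measure at $(K_0,h_0)$.

In case (b) it is the Fortuin-Kasteleyn (FK) bond measure at $K_0$. Spins are obtained from it by assigning signs to the clusters of open bonds. The conditional probability that a bond is open depends only on whether its ends are otherwise connected.

Both measures are monotone in the boundary conditions. We divide $\mathbb Z^3$ into blocks $b$ of side $L$, and write $b^*$ for the cube of $27$ blocks centered at $b$. Blocks are *adjacent* if they touch, possibly only at a corner.

**(I)** Let $g(r)$ be the difference between the expectations of the central variable of a box of radius $r$ under maximal and minimal boundary conditions. Then $g$ decays faster than any power. This is shown in Ref. [15] for $h_0\ne0$, in Ref. [20] for $K_0<K_c$, and in Ref. [21] for case (b).

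**(II)** In case (b), a block $b$ is *regular* with probability at least $1-Ce^{-cL}$ [22]. Regular means that the configuration in $b^*$ has exactly one cluster of diameter at least $L/2$, that this cluster (the *sea*) touches all faces of $b^*$, and that the configuration in $b$ also has a cluster of diameter at least $L/2$. Seas of adjacent regular blocks are connected.

**(III)** Let $B$ be a finite set of blocks, connected under adjacency, and let $O$ be a face-connected component of its complement. Then the set $\partial O$ of blocks in $O$ adjacent to $B$ is connected [23].

**(IV)** Consider a translation-invariant contour model with labels $q=\pm$, bounded energies $e_q$ per block, and contour weights $|\rho(Y)|\le e^{-\tau|Y|}$. Suppose these are real for real parameters and analytic, with the same bounds, in a fixed complex neighborhood. For large $\tau$, Pirogov-Sinai theory [24] gives continuously differentiable functions $f_\pm$ such that the first derivatives of $f_q-e_q$ are $O(e^{-c\tau})$.

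If $f_q$ is the smaller of the two, the model with boundary label $q$ is a convergent polymer gas with free energy $f_q$. Its activities are

$$
\rho(Y)\,e^{e_q|Y|}\,\frac{Z_{-q}(\mathrm{Int}_{-q}Y)}{Z_q(\mathrm{Int}_{-q}Y)},
$$

and the ratio of interior partition functions is at most $e^{C|Y|}$.

### 2. Local construction of the reference measure

This step follows the method of Refs. [13–16]. Run the heat-bath dynamics with independent rate-one clocks and uniform random numbers, shared by all boxes and initial states. This coupling preserves order.

Let $\psi(t,r)$ be the probability that the maximal and minimal chains in a box of radius $r$ disagree at the center after time $t$. Then

$$
\psi(2t,R+r)\le Cr^3\,\psi(t,R)^2+g(r).\tag{B1}
$$

To see this, consider the inner box of radius $r$ at time $t$.

- The chains disagree somewhere in it with probability at most $Cr^3\psi(t,R)$. Restarting from the extremal states then gives an independent factor $\psi(t,R)$.
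- If they agree, both equal a stationary chain there. From then on they are bounded by the inner-box chains started from that state with extremal boundary conditions. The means of these differ by at most $g(r)$.

Put $\psi_n=\psi(n,n)$. This sequence decreases to zero, since $\psi(t,r)\to g(r)$ as $t\to\infty$. Choosing $r=\min(n,\lceil\psi_n^{-1/6}\rceil)$ in Eq. (B1) gives $\psi_{2n}\le C\psi_n^{3/2}+Cn^{-9}$. Iteration yields $\psi_n=o(n^{-7})$.

As the box grows and the starting time recedes, the extremal chains converge to a common stationary process $\omega_t$ with the reference law.

A *cell* $(b,k)$, $k\ge0$, is a block together with the time interval $[-(k+1)L,-kL]$. Start the extremal chains at time $-(k+2)L$ in the cube of $5^3$ blocks around $b$. The cell is *good* if they agree on $b^*$ throughout the interval.

In case (b) we impose two more conditions. First, $b$ must be regular throughout the interval. Second, attach independent fair signs $\xi_v$ to the sites. At time $0$, let $\sigma^q$ equal $q$ on the sea, and on every other cluster meeting $b$ let it equal $\xi$ at the lexicographically first site of that cluster. For $k=0$ we require

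$$
\Big|L^{-3}\sum_{v\in b}\sigma_v^q-q\mathcal M(K_0)\Big|\le\alpha_L,\qquad q=\pm .
$$

By ergodicity of the pure Ising phases, this holds with probability tending to one for some $\alpha_L\to0$.

A failure of agreement or regularity persists for a time $L^{-3}$ with probability bounded below. The probability that one occurs during the interval is therefore at most $CL^4(L^3\psi_{L-1}+e^{-cL})$, which tends to zero. After enlarging $\alpha_L$, a cell is bad with probability at most $\alpha_L\to0$.

Goodness depends only on the random numbers within a fixed number of cells. For large $L$, all clusters of adjacent bad cells are thus finite.

**Lemma.** On a cluster of bad cells, $\omega_t$ is determined by the random numbers within a fixed number of cells of that cluster.

*Proof.* On a good cell, $\omega_t$ is known on $b^*$. We proceed forward in time, one layer of cells at a time. Let $B$ be a connected set of bad blocks in the current layer, taken maximal. Its initial state is known from the preceding layer. For spins this suffices, since the updates are local.

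For bonds, let $D$ be the union of $B$ and the cubes $b^*$ of its neighbors. Bonds in these cubes are already known. To update any other bond of $B$, we must decide whether its ends are otherwise connected.

Consider an excursion of an open path from $B$ into a complementary component $O$. If it leaves $D$, its first and last portions lie in seas of blocks in $\partial O$. By (II) and (III), these seas are connected within the cubes $b^*$. Connectivity can therefore be decided inside $D$.

The argument applies to the chains in every sufficiently large box, and hence to their limit. ∎

### 3. Contour representation

We first treat case (b). Absorb $K-K_0$ into $V$, put $\tilde h=L^3h$ and $\mathcal M=\mathcal M(K_0)$, and allow complex $|\tilde h|\le2$.

Fix a cube $\Lambda$ of blocks and a sign $q_0$. Assign spins to the clusters of $\omega_0$ as follows:

- clusters of diameter below $L/2$ take their sign from $\xi$;
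- larger clusters that meet $\Lambda^c$ take the sign $q_0$;
- all others take fresh fair signs.

Define

$$
Z_\Lambda=\mathbb E\exp\Big[h\sum_{v\in\Lambda}\sigma_v+\sum_{X\subset\Lambda}V_X(\sigma)\Big].
$$

Giving the small clusters that meet $\Lambda^c$ the sign $q_0$ as well would change the exponent only by a surface term. The resulting spin distribution agrees with the Ising measure with boundary condition $q_0$ up to a factor $e^{O(|\partial\Lambda|)}$. For real $h$, the limit of $\ln Z_\Lambda$ per site is therefore $\hat p-P(K_0,0)$.

Let $\mathcal B$ be the union of the bad-cell clusters that contain a cell $(b,0)$ with $b\in\Lambda$. We sum over the possible sets $\mathcal B$. Each cluster carries the local indicator that its cells are bad and its neighbors are good.

Each remaining block of $\Lambda$ is good at $k=0$. It carries a label $q_b$, the sign of its sea, and adjacent good blocks have equal labels. Its indicator and field term combine into

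$$
e^{q_b\mathcal M\tilde h}(1+u_b),\qquad u_b=\mathbf 1_{\rm good}\,e^{h\sum_{v\in b}(\sigma_v^{q_b}-q_b\mathcal M)}-1,\qquad|u_b|\le\mathbf 1_{\rm bad}+C\alpha_L .
$$

Given $\omega_0$ and $\xi$, the law of the labels and of the spins on bad blocks is a product of local probability kernels. There is one kernel for each component $B$ of $\mathcal B$ in the layer $k=0$.

To see this, assign the signs from the outside inwards. By the proof of the Lemma, all connections between $B$ and the neighboring seas are decided within $D$. A large cluster joined to the exterior sea inherits its label, and one that meets $\Lambda^c$ within $D$ receives $q_0$. Any other large cluster is enclosed by $B$, has not been encountered before, and receives a fresh sign.

Now expand all factors $1+u_b$ and $1+(e^{V_X}-1)$. Where a local factor is undefined because some block is bad, extend it with the same bound. This does not change the total, since the indicators of goodness multiply such terms by zero.

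Take the spatial projection of $\mathcal B$, the selected blocks $b$, and the blocks meeting the selected sets $X$. Thicken their union by a fixed number of blocks, so that it covers all random numbers involved. A *contour* $Y$ is a component of the result, together with the labels of its complementary components. These labels are well defined by (III).

Different contours involve independent random numbers, so the expectation factorizes. Summing over the internal structure of $Y$ defines $\rho(Y)$. Blocks outside all contours have energy $e_q=-q\mathcal M\tilde h$. Contours contained in $\Lambda$ have translation-invariant weights.

### 4. Peierls bound and conclusion

Let $Y$ have $n$ blocks. Let $F$ be its set of selected blocks, $\mathcal B_Y$ its bad cells, and $|X|_L$ the number of blocks meeting $X$. Then

$$
n\le C\Big(|\mathcal B_Y|+|F|+\sum_X|X|_L\Big),\qquad|X|_L\le C\Big(1+\frac{|X|}L\Big).
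$$

A fixed fraction of the cells in $\mathcal B_Y\cup F$ can be chosen mutually independent. Hence

$$
\mathbb E\Big[\mathbf 1_{\mathcal B_Y\text{ bad}}\prod_{b\in F}|u_b|\Big]\le2^{|F|}(C\alpha_L)^{c(|\mathcal B_Y|+|F|)} .
$$

The labels, sign kernels and field factors together cost at most $C^n$. For any $\tau'$ and $A=C\tau'$ we therefore have

$$
e^{\tau'n}|\rho(Y)|\le C^n\sum_{\mathcal B_Y,F}\big(2e^A(C\alpha_L)^c\big)^{|\mathcal B_Y|+|F|}\prod_{X\text{ in }Y}\Big(1+e^{A|X|_L}\max|e^{V_X}-1|\Big).
$$

Choose $L$ so large that the sum is at most $4^n$ and $A|X|_L\le|X|+CA$. The first requirement can be met because every cluster in $\mathcal B_Y$ contains one of the $n$ cells $(b,0)$, $b\in Y$. Then choose $r$ so small that the product, which is at most $\exp(CnL^3e^{CA}\|V\|)$, is below $2^n$.

The constant $C$ does not depend on $\tau'$. Thus $|\rho(Y)|\le e^{-\tau|Y|}$, with $\tau$ as large as we wish, and (IV) applies for real $|\tilde h|\le1$.

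At each $h$, choose $q_0$ to be a label with minimal $f_q$. Contours that meet $\Lambda^c$ have modified weights but obey the same bound. Their complementary components that meet $\Lambda^c$ have label $q_0$, while those inside $\Lambda$ have the unmodified partition functions. Hence $Z_\Lambda$ is the convergent polymer gas of (IV), changed only for polymers that reach the boundary. This changes $\ln Z_\Lambda$ by a surface term, so

$$
\hat p=\max(p_+,p_-),\qquad p_\pm=P(K_0,0)-L^{-3}f_\pm,\qquad\partial_hp_\pm=\pm\mathcal M+O(e^{-c\tau}).
$$

The functions $p_\pm$ cross at most once on $|h|\le h_1=L^{-3}$. They do cross, because $|\hat p-P(K_0,h)|\le\|V\|$ and $P(K_0,\pm h_1)\ge P(K_0,0)+\mathcal Mh_1$. For small $r$, the function $\hat p$ therefore cannot be monotone on this interval.

A further parameter in $V$ does not enter $e_\pm$, so (IV) bounds the corresponding derivatives by $O(e^{-c\tau})$. This proves (b).

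In case (a), absorb both $K-K_0$ and $h-h_0$ into $V$. There are no labels or sign kernels, and $u_b=-\mathbf 1_{\rm bad}$. The same construction gives an ordinary polymer gas with $|\rho(Y)|\le e^{-\tau|Y|}$, uniformly for complex $h$ near $h_0$. Its cluster expansion converges, so $\hat p$ is analytic. This proves (a). ∎
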